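# A Computational Threshold for Compressed Sensing under Restricted Isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well conditioned a sensing matrix must be for compressed sensing to be tractable. A $k$-sparse signal is identifiable whenever the restricted isometry constant satisfies $\delta_{2k}<1$, whereas $\ell_1$ minimization requires $\delta_{2k}<1/\sqrt2$. We show that a computational phase transition occurs at
$$\delta_{2k}=\frac{7+4\sqrt2}{17}=0.7445\ldots$$
Below this value, a convex program returns an estimate that has constant correlation with the signal. Above it, no polynomial time algorithm achieves any constant correlation, even without noise, unless the randomized Exponential Time Hypothesis fails. In particular, exact recovery is intractable there. We find the corresponding threshold for every isometry order $tk$ with $t\ge4/3$, and for low-rank matrices.

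We apply the same construction to data driven compressed sensing with an explicit dictionary. There the embedding condition $\beta<2\alpha$, under which the iterative projected gradient algorithm is known to converge, is the limit of all polynomial time algorithms.

## I. Introduction

Compressed sensing (CS) reconstructs a structured signal $x^*$ from a small number $m$ of linear measurements
$$y=Ax^*.\tag{1}$$
The structure may be sparsity, low rank, or membership in a collection of data samples. Most uniform guarantees assume that $A$ embeds the model, that is,
$$\alpha\|z\|^2\le\|Az\|^2\le\beta\|z\|^2\tag{2}$$
for all differences $z$ of model signals. After rescaling, this is the Restricted Isometry Property (RIP) [2] with constant $\delta=(\kappa-1)/(\kappa+1)$, where $\kappa=\beta/\alpha$.

Any finite $\kappa$ makes $x^*$ identifiable, but guarantees for efficient algorithms need $\kappa$ to be small. Golbabaee and Davies [1] prove that iterative projected gradient (IPG) recovers signals from an arbitrary model if $\kappa<2$. For sparse signals, $\ell_1$ minimization succeeds if $\delta_{2k}<1/\sqrt2$ [3], and it can fail beyond that value [4]. It is natural to ask whether such restrictions belong to these methods or to the problem itself.

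The obstacle to proving hardness is the promise (2). A reduction must hide a solution in a matrix that is nevertheless well conditioned on *every* sparse vector. Standard encodings of satisfiability have partial solutions and local modifications, and these produce sparse vectors in or near the kernel.

### A. Contributions

We give a reduction that avoids this obstacle and loses nothing in the constants. Write
$$\kappa_t=2t+2\sqrt{t(t-1)}.$$
By *weak recovery* we mean finding a vector that has constant correlation with $x^*$.

i) Suppose (2) holds on $tk$-sparse vectors, or on matrices of rank $tk$. If $\kappa<\kappa_t$, a convex program achieves weak recovery.

ii) If $t\ge4/3$ and $\kappa>\kappa_t$, no polynomial time algorithm achieves weak recovery, and hence none achieves exact recovery. Since $\ell_1$ and nuclear norm minimization are exact for $\kappa<\kappa_t-1$, no efficient method can extend their range of $\kappa$ by more than 1.

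iii) For the data driven model of [1] the threshold is $\kappa=2$. Below it IPG recovers the signal exactly, and above it even weak recovery is intractable.

The negative results assume the randomized Exponential Time Hypothesis, a standard worst-case assumption.

The reduction encodes a satisfying assignment as a subspace $V$ over a finite field. The indicator of $V$ is sparse, and so is its Fourier transform. We impose linear constraints, computable without knowing $V$, under which it is essentially the only function with both properties.

### B. Paper organization

Section II reviews earlier work, and Section III gives definitions and the tools we cite. Section IV states the results for sparse and low-rank signals, which are proved in Section V. Section VI treats data driven CS. Section VII discusses what remains open.

## II. Related works

Cai and Zhang [3] proved that $\delta_{tk}<\sqrt{(t-1)/t}$, equivalently $\kappa<\kappa_t-1$, is the sharp condition for $\ell_1$ and nuclear norm minimization when $t\ge4/3$. The counterexample for $t=2$ is due to Davies and Gribonval [4]. For general models, Blumensath [5] analysed IPG under $\kappa<3/2$, and [1] extended this to $\kappa<2$ and to inexact oracles. All of these results concern particular algorithms.

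Sparse approximation is NP-hard for unrestricted matrices [6]. The lower bounds of [7], [8] for identifiable sparse regression use ill-conditioned designs. Lin, Mirrokni and Woodruff [9] show, under a small-set expansion hypothesis, that the output sparsity in approximate sparse least squares must grow almost linearly with the restricted condition number. It is also hard to certify the RIP [10], [11] and to approximate the distortion of a subspace [12]. Hardness of certification does not imply hardness of recovery, because a decoder may simply trust the promise. To our knowledge, no earlier worst-case result rules out noiseless recovery at a fixed constant $\delta_{2k}<1$.

Several of our ingredients have a history. The convex program is the unsquared form [14] of the elastic net [13], and its analysis combines Maurey's sampling argument [15] with a cancellation similar to that of [3]. Subgroup indicators are the classical extremizers of the uncertainty principle [16], and additive energy was used to prove the RIP in [17]. Our encoding is related to Lin's vector-valued Hadamard encoding [18], and groups variables as in [19]. Lemma 2 uses a device from sum-product theory [20] and a version of the Bergman–Lenstra theorem [21], which we prove by a lattice argument in the spirit of [22]. Section VI uses a line-versus-point test [23].

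## III. Preliminaries

### A. Models and embeddings

In the *sparse model*, $x^*\in\mathbb R^n$ has at most $k$ nonzero entries, and $\|\cdot\|$ is the Euclidean norm. In the *low-rank model*, $x^*\in\mathbb R^{n\times n}$ has rank at most $k$, and $\|\cdot\|$ and $\|\cdot\|_1$ denote the Frobenius and nuclear norms.

A linear map $A$ is a *$(t,\kappa)$-embedding* if (2) holds, with $\beta/\alpha\le\kappa$, for all $z$ of sparsity (respectively rank) at most $\lceil tk\rceil$.

### B. Recovery and the complexity assumption

An algorithm receives rational $A,y,\alpha,\beta$ and a description of the model. We write $\nu$ for the length of this input. The algorithm achieves *$\eta$-weak recovery* if, for every admissible $A$ and $x^*\ne0$, it returns with probability at least $2/3$ a nonzero $\hat x$ such that
$$\langle\hat x,x^*\rangle\ge\eta\|\hat x\|\|x^*\|.$$
Exact recovery implies weak recovery. So does recovery with any fixed relative error below 1.

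**Assumption 1** (randomized Exponential Time Hypothesis, rETH; see [24]). *There is $c_0>0$ such that no bounded-error randomized algorithm decides 3-SAT on $N$ variables in time $O(2^{c_0N})$.*

### C. Tools

The *additive energy* of a finite set $T$ is $E(T)=\#\{(a_1,\dots,a_4)\in T^4:a_1+a_2=a_3+a_4\}$. We use four standard facts.

**(F1)** *Isolation* [25]. Give the elements of an $N$-element set independent uniform weights in $\{1,\dots,2N\}$. Any nonempty family of subsets then has a unique member of minimum weight with probability at least $1/2$.

**(F2)** *Schwartz–Zippel.* A nonzero polynomial of total degree at most $e$ over $\mathbb F_q$ vanishes on at most a fraction $e/q$ of all points.

**(F3)** *Balog–Szemerédi–Gowers and Freiman–Ruzsa* [26], [27]. For every $K$ there is $K'$ with the following property. If $T$ is a nonempty finite subset of a vector space over $\mathbb F_2$ and $E(T)\ge|T|^3/K$, then some $\mathbb F_2$-subspace $H$ has $|H|\le K'|T|$ and $|T\cap H|\ge|T|/K'$.

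**(F4)** *Random compression* (the matrix deviation and Sudakov–Fernique inequalities [28]). Let $A_0$ have operator norm at most 2, and let $\mathcal Z$ be a symmetric set of unit vectors with Gaussian width $w$. Let $B$ be a random sign matrix with $m\ge C\varepsilon^{-2}w^2$ rows, where $C$ is absolute and $0<\varepsilon<1$. With probability at least $0.9$,
$$\big|m^{-1}\|BA_0z\|^2-\|A_0z\|^2\big|\le\varepsilon\quad\text{for all }z\in\mathcal Z.$$
Here $w^2=O(k\log n)$ for $k$-sparse vectors, $w^2=O(kn)$ for rank $k$ matrices, and $w^2=O(\log|\mathcal Z|)$ for finite sets.

## IV. Main results

Both theorems in this section hold for the sparse model and for the low-rank model.

### A. Weak recovery below the threshold

**Theorem 1.** *Let $t>1$ and $1\le\kappa<\kappa_t$, and set $\gamma=\sqrt{(\kappa-1)/(\kappa_t-1)}<1$. If $A$ is a $(t,\kappa)$-embedding and $x^*\neq0$, then any solution $\hat x$ of*
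$$\min_{Ax=y}\ \Phi(x):=\frac{\gamma}{\sqrt k}\|x\|_1+\sqrt\kappa\,\|x\|\tag{3}$$
*satisfies*
$$\langle\hat x,x^*\rangle\ge\frac{1-\gamma}{\sqrt\kappa}\,\|\hat x\|\|x^*\|.$$
*Any smaller positive constant is achieved in polynomial time.*

### B. Intractability above the threshold

**Theorem 2.** *Assume rETH, and fix $t\ge4/3$, $\kappa>\kappa_t$ and $\eta>0$. No algorithm with running time $\nu^{o(\log\log\nu)}$ achieves $\eta$-weak recovery for all $(t,\kappa)$-embeddings.*

*This remains true for $k=\Theta(\sqrt n)$, with $x^*\in\{0,1\}^n$ and $m=O(k\log n)$ in the sparse model, and with $x^*$ a diagonal $0/1$ matrix and $m=O(kn)$ in the low-rank model.*

Since $\kappa_2=4+2\sqrt2$, the case $t=2$ reads as follows.

**Corollary 1.** *Assume rETH. Under the promise $\delta_{2k}\le\delta$, weak recovery is possible in polynomial time if $\delta<(7+4\sqrt2)/17$. If $\delta>(7+4\sqrt2)/17$, neither weak nor exact recovery is possible in polynomial time.*

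**Remark 1.** For $t\ge2$ the measurements determine $x^*$ at every finite $\kappa$, so the obstruction is purely computational. The table shows how little room is left above the usual convex relaxations.

| RIP constant | $\ell_1$ or nuclear norm is exact below [3] | Threshold of Theorems 1 and 2 |
|---|---|---|
| $\delta_{2k}$ | 0.7071 | 0.7445 |
| $\delta_{3k}$ | 0.8165 | 0.8319 |
| $\delta_{4k}$ | 0.8660 | 0.8744 |

*An idealized example.* Let $x^*\in\{0,1\}^n$ have $k$ ones, and suppose that
$$A^TA=\mathrm{Id}-\frac{x^*x^{*T}}k+\frac{\mathbf 1\mathbf 1^T}{tk}.$$
Then $A^Ty$ is a constant vector, so it says nothing about the support. The eigenvalues of this form restricted to $tk$ coordinates lie between $1-\sqrt{1-1/t}$ and $2$, and the ratio of these bounds is $\kappa_t$. Of course, this Gram matrix reveals $x^*$. Our reduction attains the same bounds with a matrix that conceals it.

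## V. Proofs

### A. Proof of Theorem 1

We first show that
$$\Phi(v)\ge\|x^*\|\quad\text{whenever }Av=y.\tag{4}$$
Replacing $t$ by $\lceil tk\rceil/k$ can only decrease $\gamma$, so we may assume that $tk$ is an integer.

Note that $v\ne0$. Sample a coordinate (or singular component) of $v$ with probability proportional to its magnitude, and rescale it to norm $\|v\|_1$. This gives a random $\xi$ of sparsity (or rank) one with $\mathbb E\xi=v$. Put
$$\sigma^2=\mathbb E\|\xi-v\|^2\le\|v\|_1^2,\qquad\sigma_A^2=\mathbb E\|A(\xi-v)\|^2,$$
and let $u_j$ be the average of $j$ independent copies of $\xi$. The constant $c=\sqrt{t-1}/(\sqrt t+\sqrt{t-1})$ satisfies
$$\frac{c^2}{t-1}=\frac{(1-c)^2}t=\frac1{\kappa_t-1}.$$
Apply the lower bound in (2) to $x^*-cu_{(t-1)k}$ and the upper bound to $u_{tk}$. Taking expectations,
$$\begin{aligned}\alpha\Big(\|x^*-cv\|^2+\frac{c^2\sigma^2}{(t-1)k}\Big)&\le(1-c)^2\|y\|^2+\frac{c^2\sigma_A^2}{(t-1)k}\\&=(1-c)^2\,\mathbb E\|Au_{tk}\|^2\\&\le(1-c)^2\beta\Big(\|v\|^2+\frac{\sigma^2}{tk}\Big).\end{aligned}$$
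Hence $\|x^*-cv\|^2\le(1-c)^2\kappa\|v\|^2+\gamma^2\|v\|_1^2/k$. Since $c+(1-c)\sqrt\kappa\le\sqrt\kappa$, the triangle inequality gives (4).

At the minimizer $\hat x$, the derivative of $\Phi$ in the direction $x^*-\hat x$ is nonnegative. By convexity of $\|\cdot\|_1$,
$$\frac\gamma{\sqrt k}\big(\|x^*\|_1-\|\hat x\|_1\big)+\sqrt\kappa\Big(\frac{\langle\hat x,x^*\rangle}{\|\hat x\|}-\|\hat x\|\Big)\ge0.\tag{5}$$
Using $\|x^*\|_1\le\sqrt k\|x^*\|$ and (4), we conclude that
$$\sqrt\kappa\,\frac{\langle\hat x,x^*\rangle}{\|\hat x\|}\ge\Phi(\hat x)-\gamma\|x^*\|\ge(1-\gamma)\|x^*\|.$$

Finally, suppose that $\hat x$ is feasible and optimal only to within $\zeta\le\|x^*\|$. Comparison with $\hat x+\lambda(x^*-\hat x)$, for $0<\lambda\le1$, gives (5) up to an error of $\zeta/\lambda+\lambda\sqrt\kappa\|x^*-\hat x\|^2/(2\|\hat x\|)$. We have $\|x^*\|/\sqrt{\kappa n}\le\|\hat x\|\le3\|x^*\|$, because $\|y\|\le\sqrt\beta\|\hat x\|_1$ and $\Phi(\hat x)\le\Phi(x^*)+\zeta$. It therefore suffices to solve the convex program (3) to inverse polynomial relative accuracy. ∎

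### B. Encoding a formula by a subspace

Let $\varphi$ be a 3-CNF formula on $N$ variables, with $N$ large and no repeated clauses. Put
$$r=\lfloor\tfrac14\log_2N\rfloor,\qquad\Sigma=\{0,1\}^r,\qquad D=|\Sigma|\le N^{1/4}.$$
After adding fewer than $2r$ unused variables, split the variables into an even number $L=\Theta(N/\log N)$ of groups of size $r$. An assignment is then a map $s:[L]\to\Sigma$. Give variable $i$ of group $j$ a random weight $w_{j,i}\ge1$ as in (F1).

We form a list of at most $9r^3$ multisets $\rho$ of triples from $[L]$.

- The *type* of a clause consists of the signs of its three literals and their positions within their groups. For each type, one multiset contains the group triples of all clauses of that type.
- For each position $i\in[r]$, one multiset contains each triple $(j,j,j)$ with multiplicity $w_{j,i}$.

Maps act on triples entrywise, and on multisets with multiplicities. The *profile* of $s$ is the list of multisets $s(\rho)$ of triples from $\Sigma$. It determines both the weight of $s$ and whether $s$ satisfies $\varphi$. By (F1), if $\varphi$ is satisfiable, then with probability at least $1/2$ some satisfying assignment $s^*$ is the only assignment with its profile.

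All multiplicities are $O(N^3)$, so there are only
$$2^{O(r^3D^3\log N)}=2^{o(N)}\tag{6}$$
candidate profiles. The reduction will try them all. For the analysis, fix the profile $(\rho')_\rho$ of such an $s^*$.

Let $\Omega=\Sigma\sqcup[L]$, and extend assignments to $\Omega$ by the identity on $\Sigma$. Call a map $p$ defined on $\Omega$ *balanced* if $p(\rho)=p(\rho')$ for every $\rho$. Thus $s^*$ is the only balanced assignment. A balanced map followed by any map is again balanced.

Let $\mathbb F$ be the field with $q=2^\ell$ elements, where $\ell$ is a large odd constant. Set
$$G=\mathbb F^\Omega,\qquad Q=q^D,\qquad M=q^L,\qquad R=\{a\in G:a\text{ is balanced}\},$$
so that $|G|=QM$. A surjection $p:\Omega\to\Sigma$ defines a *partition subspace* $W_p=\{u\circ p:u\in\mathbb F^\Sigma\}$ of size $Q$. The hidden subspace is
$$V=W_{s^*}\subseteq R.$$
The set $R$ can be computed from the profile without knowing $s^*$.

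**Lemma 1.** *If $W_p\ne V$, then $|W_p\cap R|\le7Q/q$.*

*Proof.* Suppose that $p$ is balanced. Every triple $(j,j,j)$ occurs in some $\rho$, so $p(j)\in p(\Sigma)$ for all $j\in[L]$. Since $p$ is onto, it permutes $\Sigma$. After relabelling its values, $p$ is a balanced assignment, and so $W_p=V$.

Hence $W_p\neq V$ implies that $\mu=p(\rho)-p(\rho')$ is a nonzero integer-valued function on $\Sigma^3$ for some $\rho$. Divide $\mu$ by the greatest common divisor of its values, so that some value is odd. If $u\circ p\in R$, then in $\mathbb F$
$$\sum_{\sigma_1,\sigma_2,\sigma_3}\mu(\sigma_1,\sigma_2,\sigma_3)\,u_{\sigma_1}u_{\sigma_2}^2u_{\sigma_3}^4=0.$$
Distinct triples give distinct monomials, by uniqueness of binary expansions. The left side is thus a nonzero polynomial of degree 7 in $u$, and (F2) applies. ∎

### C. Invariant sets with large additive energy

Every permutation of the set $\mathbb F$ acts on $G$ coordinatewise. Call a subset of $G$, or a function on $G$, *invariant* if all these permutations preserve it. Both $R$ and $V$ are invariant. The next lemma is the main step of the reduction.

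**Lemma 2.** *For every $B\ge1$ and every sufficiently large odd $\ell$, depending only on $B$, the following holds. Every invariant set $T\subseteq R\setminus V$ with $|T|\le BQ$ satisfies $E(T)\le Q^3/B$.*

*Proof.* Suppose that $E(T)>Q^3/B$. All implied constants below depend only on $B$. Since $E(T)\le|T|^3$, we have $|T|\asymp Q$. By (F3), there is an $\mathbb F_2$-subspace $H$ with $|H|\asymp|T\cap H|\asymp Q$. We will turn $H$ into a partition subspace.

Cauchy–Schwarz gives the following observation:

$(\ast)$ In any family of subsets of $T$, each of size $\gtrsim Q$, the average size of the intersection over all ordered pairs is $\gtrsim Q$.

*Step 1: every dilate of $H$ is close to $H$.* On $\mathbb F_2$-subspaces we use the metric
$$\operatorname{dist}(X,Y)=\dim(X+Y)-\dim(X\cap Y)=2\dim(X+Y)-\dim X-\dim Y,$$
with dimensions taken over $\mathbb F_2$. For $\lambda\in\mathbb F$, let $\omega(\lambda)$ be the rank of the $\mathbb F_2$-linear map $H\to G/H$ given by $a\mapsto\lambda a$. If $\lambda\ne0$, then $2\omega(\lambda)=\operatorname{dist}(H,\lambda H)$. Subadditivity of rank and the triangle inequality give
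$$\omega(\lambda+\lambda')\le\omega(\lambda)+\omega(\lambda'),\qquad\omega(\lambda/\lambda')\le\omega(\lambda)+\omega(\lambda')\quad(\lambda'\ne0).$$

Apply $(\ast)$ to the sets $\lambda(T\cap H)$ with $\lambda\ne0$. The average of $|H\cap\lambda H|=2^{-\omega(\lambda)}|H|$ is then $\gtrsim|H|$. So $\omega=O(1)$ on a set $\Lambda\subseteq\mathbb F$ of size $\gtrsim q$, and $|\Lambda|^2>q$ when $q$ is large.

For any $\lambda\in\mathbb F$, the map $(b,c)\mapsto b+\lambda c$ is therefore not injective on $\Lambda^2$. This gives $\lambda=(b+b')/(c+c')$ with $b,b',c,c'\in\Lambda$ and $c\ne c'$. Hence $\omega(\lambda)=O(1)$ for all $\lambda$.

*Step 2: $T$ is dense in an $\mathbb F$-subspace of dimension $D$.* Let $\Psi(X)$ be the average of $\operatorname{dist}(X,\lambda H)$ over $\lambda\ne0$. The function $\dim X$ is modular and $X\mapsto\dim(X+\lambda H)$ is submodular, so
$$\Psi(X+Y)+\Psi(X\cap Y)\le\Psi(X)+\Psi(Y).$$
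It follows that the sum $W$ of all minimizers of $\Psi$ is itself a minimizer. Nonzero scalars permute the minimizers, so $W$ is an $\mathbb F$-subspace. Consequently
$$\operatorname{dist}(W,H)=\Psi(W)\le\Psi(H)=O(1).$$
Thus $|W|\asymp Q$. Both numbers are powers of $q$, so $|W|=Q$ when $q$ is large.

Since $O(1)$ cosets of $W$ cover $H$, some coset $a+W$ contains $\gtrsim Q$ points of $T$. If $a\notin W$, invariance puts equally many points in each of the $q-1$ disjoint cosets $\lambda a+W$. For large $q$ this contradicts $|T|\le BQ$. Therefore
$$|T\cap W|\gtrsim Q.\tag{7}$$
The same argument with the translates $\lambda\mathbf 1+W$ shows that the all-ones vector $\mathbf 1$ lies in $W$.

*Step 3: $W$ is closed under coordinatewise products.* Cubing permutes $\mathbb F$ because $\ell$ is odd. Apply $(\ast)$ to the images of $T\cap W$ under the first $j$ iterates of cubing. The diagonal pairs contribute at most $Q/j$ to the average. For a large enough constant $j$, two different iterates therefore have images that meet in $\gtrsim Q$ points. So there is a power of three $e$, with $3\le e=O(1)$, such that $a^e\in W$ for $\gtrsim Q$ points $a\in W$.

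For each linear functional $f$ vanishing on $W$, the map $a\mapsto f(a^e)$ is a polynomial of degree at most $e$ on $W$. By (F2) it is zero when $q$ is large. Hence $a^e\in W$ for *all* $a\in W$.

Write $e=\sum_{i\in I}2^i$, where $I$ contains $0$ and some $i_0>0$. For $a,b\in W$ and $\lambda,\lambda'\in\mathbb F$,
$$(\mathbf 1+\lambda a+\lambda'b)^e=\prod_{i\in I}\big(\mathbf 1+(\lambda a)^{2^i}+(\lambda'b)^{2^i}\big)\in W.$$
This polynomial in $(\lambda,\lambda')$ has degree less than $q$, so its coefficients lie in $W$. In particular $ab^{2^{i_0}}\in W$. Taking $a=\mathbf 1$, the injective map $b\mapsto b^{2^{i_0}}$ sends the finite set $W$ into itself, and hence onto itself. Thus $ab\in W$ for all $a,b\in W$.

*Step 4: conclusion.* Call two points of $\Omega$ equivalent if no element of $W$ separates them. The indicator of each class is a product of vectors $\lambda a+\lambda'\mathbf 1$ with $a\in W$. So $W$ consists of all functions that are constant on classes, and there are exactly $D$ classes. Thus $W$ is a partition subspace.

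It differs from $V$, because it meets $T$. Since $T\subseteq R$, inequality (7) contradicts Lemma 1 when $q$ is large. ∎

### D. An uncertainty principle with a single extremizer

Let $P$ be the orthogonal projector on $\mathbb R^G$ that sets a function to zero outside $R$ and averages it over each orbit in $R$. It does not increase the $\ell_1$ norm. Let
$$\mathcal Ff(b)=|G|^{-1/2}\sum_{a\in G}(-1)^{\operatorname{Tr}(a\cdot b)}f(a)$$
be the Walsh transform, where $\operatorname{Tr}:\mathbb F\to\mathbb F_2$ is the trace. This transform is orthogonal. Writing $\chi_Y=1_Y/\sqrt{|Y|}$, we have $P\chi_V=\chi_V$ and $\mathcal F\chi_V=\chi_{V^\perp}$, where $|V^\perp|=M$.

**Lemma 3.** *For all $C,\varepsilon>0$ and every sufficiently large odd $\ell$, depending only on $C$ and $\varepsilon$, the following holds. If $\|f\|,\|g\|\le1$, $\|f\|_1^2\le CQ$ and $\|g\|_1^2\le CM$, then*
$$\big|\langle\mathcal FPf,g\rangle-\langle f,\chi_V\rangle\langle g,\chi_{V^\perp}\rangle\big|\le\varepsilon.$$

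*Proof.* Fix $\theta\in(0,1)$ and decompose
$$Pf=\langle f,\chi_V\rangle\chi_V+f_0+f_1+f_2+f_3.$$
Here $f_0$ is supported on $V$ and has sum zero. The functions $f_1,f_2,f_3$ are the restrictions of $Pf$ to the points outside $V$ where $\sqrt Q|Pf|$ lies in $[0,\theta]$, $(\theta,1/\theta]$ and $(1/\theta,\infty)$ respectively. All four are invariant and have norm at most 1. We bound their contributions in turn.

The function $\mathcal Ff_0$ vanishes on $V^\perp$, is constant on cosets of $V^\perp$, and is unchanged by nonzero scalars. Each of its nonzero values is therefore taken at least $(q-1)M$ times. Hence
$$|\langle\mathcal Ff_0,g\rangle|\le\|\mathcal Ff_0\|_\infty\|g\|_1\le\sqrt{C/(q-1)}.$$

For the small values, $|\langle\mathcal Ff_1,g\rangle|^2\le\|f_1\|^2\le\|f_1\|_\infty\|f\|_1\le\theta\sqrt C$.

For the large values, $\|f_3\|_1\le\theta\sqrt Q$, so $|\langle\mathcal Ff_3,g\rangle|\le\|f_3\|_1\|g\|_1/\sqrt{QM}\le\theta\sqrt C$.

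The support $T$ of $f_2$ is an invariant subset of $R\setminus V$ with $|T|\le Q/\theta^2$. For any $B\ge\theta^{-2}$ and large $\ell$, Lemma 2 gives
$$\|\mathcal Ff_2\|_4^4\le\frac{\|f_2\|_\infty^4E(T)}{QM}\le\frac1{B\theta^4M}.$$
Also $\|g\|_{4/3}\le(\|g\|_1\|g\|)^{1/2}\le(CM)^{1/4}$. By Hölder's inequality, $|\langle\mathcal Ff_2,g\rangle|\le(C/B)^{1/4}/\theta$.

It remains to choose $\theta$ small, then $B$ large, and then $\ell$ large. ∎

### E. Proof of Theorem 2

Fix a small $\varepsilon>0$. Choose $\ell$ so that Lemma 3 holds with $C=2t+1$, and so that $q\ge8/\eta^2$. Set $k=2M$. Since $\lceil tk\rceil/k\to t$ as $N\to\infty$, we may replace $t$ by this ratio and assume that $tk$ is an integer.

*The matrix.* Let $h=M/Q$. A signal is a pair
$$z=(z^1,z^2)\in\mathbb R^{G\times[h]}\oplus\mathbb R^G,$$
so $n=M^2+QM=\Theta(k^2)$. Each coordinate is labelled by an element of $G$. Define
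$$(Sz^1)(a)=h^{-1/2}\sum_{i\in[h]}z^1(a,i),\qquad U=\mathcal FPS,\qquad\Pi=U^TU=S^TPS.$$
Since $SS^T=\mathrm{Id}$, the matrix $\Pi$ is an orthogonal projector. Put
$$A_0z=(Uz^1-z^2,\ z^1-\Pi z^1),\qquad Az=\big(A_0z,\ \langle\mathbf 1,z\rangle/\sqrt{tk}\big).$$
Expanding the squares gives
$$\|A_0z\|^2=\|z\|^2-2\langle Uz^1,z^2\rangle\le2\|z\|^2.\tag{8}$$

Let $x^*$ be the indicator of $X_1\cup X_2$, where $X_1=V\times[h]$ lies in the first part and $X_2=V^\perp$ in the second. Both sets have $M$ elements, so $x^*$ is $k$-sparse. From $S1_{X_1}=\sqrt M\chi_V$ we get $U1_{X_1}=1_{X_2}$, and (8) gives $A_0x^*=0$. Thus
$$y=Ax^*=\big(0,\sqrt{k/t}\big).$$
Both $A$ and $y$ can be computed from the profile alone.

*The embedding constants.* Suppose that $z$ admits weights $\pi_i\in[0,1]$ with
$$\sum_i\pi_i\le tk,\qquad\sum_iz_i^2/\pi_i\le1,\tag{9}$$
where $0/0=0$. Every $tk$-sparse unit vector does, with $\pi$ the indicator of its support. Condition (9) implies $\|z\|\le1$ and $\|z\|_1^2\le2tM$, and hence $\|Sz^1\|_1^2\le2tQ$.

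Let $X_0$ be the complement of $X_1\cup X_2$. Put $b_j=k^{-1/2}\sum_{i\in X_j}z_i$ and $b=b_0+b_1+b_2$. Apply Lemma 3 with $f=Sz^1$ and $g=z^2$. Together with (8), it gives
$$\big|\|Az\|^2-\|z\|^2-\Delta\big|\le2\varepsilon,\qquad\Delta:=b^2/t-4b_1b_2.\tag{10}$$
We claim that
$$-\delta_0\le\Delta\le1,\qquad\delta_0:=\sqrt{1-1/t}.\tag{11}$$
For $j=1,2$ let $p_j=k^{-1}\sum_{i\in X_j}\pi_i\le1/2$. Put $p=p_1+p_2\le1$ and $a=b_1+b_2$. By Cauchy–Schwarz and (9),
$$\frac{b^2}t\le\frac{a^2}p+\frac{b_0^2}{t-p}\le\frac{b_1^2}{p_1}+\frac{b_2^2}{p_2}+\frac{b_0^2}{t-p}\le1.\tag{12}$$
The upper bound in (11) is immediate if $b_1b_2\ge0$. Otherwise (12) gives
$$1-\frac{b^2}t\ge\frac{b_1^2}{p_1}+\frac{b_2^2}{p_2}-\frac{a^2}p=\frac{(p_2b_1-p_1b_2)^2}{p_1p_2\,p}\ge4|b_1b_2|,$$
which again yields $\Delta\le1$.

For the lower bound we may assume $p>0$. Let $K=t(1+\delta_0)=\kappa_t/2$. Then $\delta_0K=K-1$, and $K\ge2$ because $t\ge4/3$. Applying Cauchy–Schwarz to $a=b-b_0$ gives
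$$\frac{b^2}t+\frac{\delta_0b_0^2}{t-p}\ge\frac{\delta_0a^2}{K-p}.$$
Combining this with (12) and $4b_1b_2\le a^2$,
$$\Delta+\delta_0\ge a^2\Big(\frac{\delta_0}{K-p}+\frac{\delta_0}p-1\Big)=a^2\,\frac{(1-p)(K-1-p)}{p(K-p)}\ge0.$$
This proves (11). By (10), the map $A$ satisfies (2) on $tk$-sparse vectors with
$$\alpha=1-\delta_0-2\varepsilon,\qquad\beta=2+2\varepsilon.\tag{13}$$
As $\varepsilon\to0$, the ratio $\beta/\alpha$ tends to $2/(1-\delta_0)=\kappa_t$.

*Low-rank matrices.* Measure $Z\in\mathbb R^{n\times n}$ by recording its off-diagonal entries together with $Az$, where $z$ is its diagonal. The signal is $\operatorname{diag}(x^*)$.

Suppose that $\|Z\|=1$ and $\operatorname{rank}Z\le tk$. Let $\Theta$ be the orthogonal projector onto the column space of $Z$. Then
$$z_i^2=\langle\Theta e_i,Ze_i\rangle^2\le\Theta_{ii}\|Ze_i\|^2,$$
so (9) holds with $\pi_i=\Theta_{ii}$. By (10), the squared norm of the measurements is within $2\varepsilon$ of $1+\Delta$. Thus (13) holds in this model too. Moreover, the diagonal of an $\eta$-correlated estimate of $\operatorname{diag}(x^*)$ is an $\eta$-correlated estimate of $x^*$.

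*Number of measurements.* Compress all measurements other than the sum $\langle\mathbf 1,z\rangle$ by (F4), using a perfect square number of rows. This leaves $O(k\log n)$ or $O(kn)$ measurements, and changes $\alpha$ and $\beta$ by at most $\varepsilon$.

Since $D$ and $L$ are even, $A_0$ is rational. Replacing $\sqrt{tk}$ by $\lceil\sqrt{tk}\rceil$ makes the whole instance rational, and changes $\alpha$ and $\beta$ by $o(1)$. For small $\varepsilon$ and large $N$, we obtain a $(t,\kappa)$-embedding with probability at least $0.9$.

*Decoding the assignment.* Let $\hat x$ be a unit vector with $\langle\hat x,x^*\rangle\ge\eta\sqrt k$. The list
$$\mathcal L=\{i:\hat x_i\ge\eta/(2\sqrt k)\}$$
has at most $4k/\eta^2$ elements. Coordinates outside $\mathcal L$ contribute at most $\eta\sqrt k/2$ to $\langle\hat x,x^*\rangle$. By Cauchy–Schwarz, $\mathcal L$ contains at least $\eta^2k/4$ points of the support of $x^*$. So it contains at least a fraction $\eta^2/4$ of $X_j$ for some $j\in\{1,2\}$.

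The labels of $X_j$ cover a subspace $Y\in\{V,V^\perp\}$ uniformly. A proper $\mathbb F$-subspace of $Y$ accounts for at most a fraction $1/q\le\eta^2/8$ of them. A random element of $\mathcal L$ therefore lies in $X_j$, with label outside any given proper subspace, with probability at least $\eta^4/64$. Hence $\dim Y\le L$ independent draws give a basis of $Y$ with probability at least $(\eta^4/64)^L$.

Such a basis determines $V$. In turn, $s^*(i)$ is the unique $\sigma\in\Sigma$ such that $a_i=a_\sigma$ for all $a\in V$. Trying both values of $j$, with $2^{O(L)}$ repetitions, finds $s^*$ with probability at least $1/2$.

*Running time.* The instance has length $\nu=2^{O(L)}=2^{O(N/\log N)}$ and is built in time $2^{O(L)}$. A recovery algorithm with running time $\nu^{o(\log\log\nu)}$ therefore takes time $2^{o(N)}$ on it.

For each of the candidate profiles (6), build the instance, run the algorithm for at most $2^{c_0N/2}$ steps, and attempt the decoding. Accept only if a decoded assignment satisfies $\varphi$. Unsatisfiable formulas are never accepted. Satisfiable ones are accepted with probability at least $\frac12\cdot0.9\cdot\frac23\cdot\frac12$, which a constant number of repetitions amplifies. The total time is $2^{c_0N/2+o(N)}$, contradicting Assumption 1. ∎

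## VI. Application in data driven compressed sensing

### A. The threshold for product dictionaries

In the data driven model of [1], a signal consists of $J$ blocks. Each block is an atom of an explicitly listed dictionary $\widetilde{\mathcal C}$ of size $d$. The model is $\mathcal C=\widetilde{\mathcal C}^J$, and (2) is assumed for all $z\in\mathcal C-\mathcal C$.

Projection onto $\mathcal C$ costs $J$ nearest neighbour searches. If $\kappa<2$, then IPG with step size $1/\beta$, started in $\mathcal C$, contracts the error by a factor $\sqrt{\kappa-1}$ per iteration [1, Theorem 1]. For a finite rational dictionary it therefore recovers $x^*$ exactly in polynomial time. An algorithm that inspects the whole dictionary might hope to tolerate a larger $\kappa$. The next theorem rules this out.

**Theorem 3.** *Assume rETH, and fix $\kappa>2$ and $\eta>0$. No algorithm with running time $\nu^{o(\log\log\nu)}$ achieves $\eta$-weak recovery for all data driven instances with $\beta/\alpha\le\kappa$. This remains true for $m=O(J\log d)$.*

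**Remark 2.** In this model the thresholds for exact and weak recovery coincide, at RIP constant $\delta=1/3$, and IPG attains both.

### B. Proof of Theorem 3

We keep the notation of Section V-B and the projector $P$, and write $G=\mathbb F^\Sigma\times\mathbb F^L$.

Blocks are indexed by pairs $j=(u_0,u_1)\in\mathbb F^\Sigma\times\mathbb F^\Sigma$, so $J=Q^2$. The coordinates of a block are the pairs $(\lambda,c)\in\mathbb F\times\mathbb F^L$. The dictionary consists of the indicators of the $d=M^2$ sets
$$\{(\lambda,c'+\lambda c''):\lambda\in\mathbb F\},\qquad c',c''\in\mathbb F^L.$$
Each atom has $q$ ones, and two distinct atoms share at most one of them.

Label coordinate $(\lambda,c)$ of block $j$ by $(u_0+\lambda u_1,c)\in G$. Each label occurs $h=qQ$ times. The labels of an atom placed in block $j$ form an affine function $a_j(\lambda)$ of $\lambda$. As before, let $(Sz)(a)$ be $h^{-1/2}$ times the sum of the coordinates labelled $a$. Define the orthogonal projectors
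$$\Pi=S^TPS,\qquad A=\mathrm{Id}-\Pi.$$

Let $x^*$ be the indicator of the coordinates with label in $V$. Its block $j$ is the atom with $c'=u_0\circ s^*$ and $c''=u_1\circ s^*$, which we call *correct*. Thus $x^*\in\mathcal C$ and $y=Ax^*=0$, and we may take $\beta=1$. The lower embedding constant comes from the following estimate.

**Lemma 4.** *Fix $\theta\in(0,1)$, and let $\ell$ be odd and sufficiently large in terms of $\theta$. If $v$ has incorrect atoms in a set $\mathcal I$ of blocks and is zero elsewhere, then $\|\Pi v\|^2\le3\theta q|\mathcal I|$.*

*Proof.* Assume $q\ge6\theta^{-6}$. Put $\xi=|\mathcal I|/Q^2$ and $f=h^{-1/2}Sv$. Then $0\le f\le1$, $\sum_af(a)=\xi Q$ and $\|\Pi v\|^2=h\|Pf\|^2$. We must show that $\|Pf\|^2\le3\theta\xi Q$.

*Case $\xi\le\theta$.* With $j$ and $\lambda$ uniform, let
$$\bar f(u)=\sum_cf(u,c)=\Pr[\,j\in\mathcal I\mid u_0+\lambda u_1=u\,].$$
The function $g=\bar f-\xi$ has mean zero. For uniform $j$, the $q$ points $u_0+\lambda u_1$ are uniform and pairwise independent. Hence
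$$\mathbb Eg^2=\mathbb E[\bar fg]=\mathbb E_j\big[1_{\mathcal I}(j)\,\mathbb E_\lambda g(u_0+\lambda u_1)\big]\le\sqrt{\xi\,\mathbb Eg^2/q}.$$
So $\mathbb Eg^2\le\xi/q$, and
$$\|Pf\|^2\le\|f\|^2\le Q\,\mathbb E\bar f^2\le Q\xi(\xi+1/q)\le2\theta\xi Q.$$

*Case $\xi>\theta$.* We have $0\le Pf\le1$, and $Pf$ has the same sum as $f$ over any invariant subset of $R$. An incorrect atom has at most one coordinate labelled in $V$, so $V$ contributes at most $\xi Q/q\le\theta\xi Q$ to $\|Pf\|^2$. The points where $Pf\le\theta$ contribute at most $\theta\xi Q$. The remaining points form an invariant set $T\subseteq R\setminus V$ with $|T|\le Q/\theta$. It suffices to show that $\sum_Tf\le\theta^2Q$.

Suppose otherwise. Then $\Pr_{j,\lambda}[\,j\in\mathcal I,\ a_j(\lambda)\in T\,]>\theta^2$. By Jensen's inequality, this event holds for a random $j$ and three independent values of $\lambda$ with probability greater than $\theta^6$. Two of these values coincide with probability at most $3/q\le\theta^6/2$. So there are distinct $\lambda_1,\lambda_2,\lambda_3$ such that at least $\theta^6Q^2/2$ blocks have all three points $a_j(\lambda_i)$ in $T$.

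We can write $a_j(\lambda_3)=\mu_1a_j(\lambda_1)+\mu_2a_j(\lambda_2)$, with nonzero $\mu_1,\mu_2$ independent of $j$. Both summands lie in $T$ by invariance, and together they determine $j$. Thus at least $\theta^6Q^2/2$ pairs in $T^2$ have their sum in $T$. By Cauchy–Schwarz,
$$E(T)\ge\frac{(\theta^6Q^2/2)^2}{|T|}\ge\frac{\theta^{13}Q^3}4.$$
This contradicts Lemma 2 with $B=5\theta^{-13}$. ∎

Now let $x,x'\in\mathcal C$ differ exactly on a set $\mathcal I$ of blocks, and let $z=x-x'$. Then $\|z\|^2\ge2(q-1)|\mathcal I|$. Write $z=z_0+v-v'$, where $v$ and $v'$ collect the incorrect atoms of $x$ and $x'$ on $\mathcal I$. In each block of $\mathcal I$ at most one of the two atoms is correct, so $\|z_0\|^2\le q|\mathcal I|$. By Lemma 4,
$$\|\Pi z\|^2\le(1+2\sqrt{3\theta})^2q|\mathcal I|\le\frac{q\,(1+2\sqrt{3\theta})^2}{2(q-1)}\,\|z\|^2.$$
Since $\|Az\|^2=\|z\|^2-\|\Pi z\|^2$, we can take $\alpha$ arbitrarily close to $1/2$ by choosing $\theta$ small and $\ell$ large. By (F4), we can then reduce the number of rows to $O(J\log d)$ while keeping $\beta/\alpha\le\kappa$.

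The instance is rational, has length $2^{O(L)}$, and depends only on the profile. The signal $x^*$ is an indicator whose labels cover $V$ uniformly. Taking $q\ge8/\eta^2$, the decoding and running time arguments of Section V-E apply with $k=qQ^2$ and $Y=V$. ∎

## VII. Conclusion and discussions

Under rETH, a stable embedding does not by itself make compressed sensing tractable. For sparse vectors and low-rank matrices, efficient weak recovery ends exactly at $\kappa_t=2t+2\sqrt{t(t-1)}$. For data driven product models, efficient weak and exact recovery both end at $\kappa=2$.

Three limitations remain. First, we have not determined the threshold for *exact* sparse or low-rank recovery. Theorem 2 and [3] place it in $[\kappa_t-1,\kappa_t]$. Second, our time lower bound is only slightly superpolynomial, because a partition of $\Omega$ carries $O(L\log L)$ bits while the instance has size $2^{\Theta(L)}$. Proving NP-hardness at the same thresholds would need a denser encoding. Third, the results concern worst-case matrices. They delimit what the embedding constants alone can guarantee, and particular random ensembles may allow more.

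## References

[1] M. Golbabaee and M. E. Davies, "Inexact gradient projection and fast data driven compressed sensing," arXiv:1706.00092, 2017.

[2] E. Candès and T. Tao, "Decoding by linear programming," *IEEE Trans. Inf. Theory*, 2005.

[3] T. T. Cai and A. Zhang, "Sparse representation of a polytope and recovery of sparse signals and low-rank matrices," *IEEE Trans. Inf. Theory*, 2014.

[4] M. E. Davies and R. Gribonval, "Restricted isometry constants where $\ell^p$ sparse recovery can fail for $0<p\le1$," *IEEE Trans. Inf. Theory*, 2009.

[5] T. Blumensath, "Sampling and reconstructing signals from a union of linear subspaces," *IEEE Trans. Inf. Theory*, 2011.

[6] B. K. Natarajan, "Sparse approximate solutions to linear systems," *SIAM J. Comput.*, 1995.

[7] Y. Zhang, M. J. Wainwright and M. I. Jordan, "Lower bounds on the performance of polynomial-time algorithms for sparse linear regression," *COLT*, 2014.

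[8] A. Gupte, N. Vafa and V. Vaikuntanathan, "Sparse linear regression and lattice problems," arXiv:2402.14645, 2024.

[9] H. Lin, V. Mirrokni and D. P. Woodruff, "The condition-number barrier in sparse least squares," arXiv:2608.02588, 2026.

[10] A. S. Bandeira, E. Dobriban, D. G. Mixon and W. F. Sawin, "Certifying the restricted isometry property is hard," *IEEE Trans. Inf. Theory*, 2013.

[11] J. Weed, "Approximately certifying the restricted isometry property is hard," *IEEE Trans. Inf. Theory*, 2018.

[12] V. Bhattiprolu, "Inapproximability of $\ell_1\to\ell_2$ subspace distortion," arXiv:2611.22531, 2026.

[13] H. Zou and T. Hastie, "Regularization and variable selection via the elastic net," *J. R. Stat. Soc. B*, 2005.

[14] M. E. Ahsen, N. Challapalli and M. Vidyasagar, "Two new approaches to compressed sensing exhibiting both robust sparse recovery and the grouping effect," arXiv:1410.8229, 2014.

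[15] G. Pisier, "Remarques sur un résultat non publié de B. Maurey," *Séminaire d'Analyse Fonctionnelle*, 1981.

[16] D. L. Donoho and P. B. Stark, "Uncertainty principles and signal recovery," *SIAM J. Appl. Math.*, 1989.

[17] J. Bourgain, S. Dilworth, K. Ford, S. Konyagin and D. Kutzarova, "Explicit constructions of RIP matrices and related problems," *Duke Math. J.*, 2011.

[18] B. Lin, "Constant approximating $k$-clique is W[1]-hard," *STOC*, 2021.

[19] D. Lokshtanov, D. Marx and S. Saurabh, "Slightly superexponential parameterized problems," *SODA*, 2011.

[20] J. Bourgain, N. Katz and T. Tao, "A sum-product estimate in finite fields, and applications," *Geom. Funct. Anal.*, 2004.

[21] G. M. Bergman and H. W. Lenstra, "Subgroups close to normal subgroups," *J. Algebra*, 1989.

[22] A. Chermak and A. Delgado, "A measuring argument for finite groups," *Proc. Amer. Math. Soc.*, 1989.

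[23] R. Rubinfeld and M. Sudan, "Robust characterizations of polynomials with applications to program testing," *SIAM J. Comput.*, 1996.

[24] R. Impagliazzo and R. Paturi, "On the complexity of $k$-SAT," *J. Comput. Syst. Sci.*, 2001.

[25] K. Mulmuley, U. Vazirani and V. Vazirani, "Matching is as easy as matrix inversion," *Combinatorica*, 1987.

[26] T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.

[27] I. Z. Ruzsa, "An analog of Freiman's theorem in groups," *Astérisque*, 1999.

[28] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
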